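\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\def\Z{{\bf Z}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\O{{\mathcal O}}
\def\calM{{\mathcal M}}
\def\Kahler{K\"ahler\ }
\def\CY{Calabi--Yau\ }
\def\vol{{\rm vol}}

\begin{document}

\title[Calabi--Yau threefolds with surfaces of positive cube]{The Topology of Calabi--Yau threefolds containing surfaces of positive cube}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wilson proved that if a \CY threefold with $b_2=3$ has a smooth cubic form with irreducible Hessian, and contains no rigid non-movable surface $E$ with $E^3>0$, then the cubic form is hyperbolic. We prove a theorem with none of these hypotheses. On any smooth projective threefold, the failure of the cubic form to be hyperbolic at an ample class $H$ is bounded by an explicit function of $\sup E^3/(H^2\cdot E)^3$, taken over the non-movable surfaces, and this function is optimal at every value. For a \CY threefold with an ample line bundle $H$ of degree $d$, we deduce that
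$$d(d+1)(D^3)^2\le (d+2)^2(-H\cdot D^2)^3$$
for all primitive classes $D$, unless the threefold contains a plane; in that case we determine the best constant exactly. We also show, for any smooth projective threefold, that the component of the positive index cone containing the ample cone consists of big classes, and that their squares cover the interior of the cone of movable curves. This gives restrictions on $c_2$. Finally, for a smooth ternary cubic with irreducible Hessian, all six conceivable positions of the \Kahler cone occur on simply connected \CY threefolds.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a \CY threefold, by which we mean a simply connected smooth complex projective threefold with trivial canonical bundle. If the homology is torsion free, then by a theorem of Wall \cite{Wall} the underlying 6-manifold is determined by $b_3(X)$ together with two forms on $H^2(X,\Z)$, the cubic form $F(D)=D^3$ and the linear form $c_2$. One would like to know which such forms occur; some restrictions may be found in \cite{KW, WilBd}.

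The starting point of this paper is Theorem 0.2 of Wilson's paper \cite{Wil3}. It assumes that $b_2(X)=3$, that $F$ is smooth with irreducible Hessian, and that $X$ has no rigid non-movable surface $E$ with $E^3>0$. It concludes that the real curve $F=0$ has two components, that the \Kahler cone lies in the positive cone on the bounded one, and that $c_2$ is non-negative on this cone. Wilson asks whether the first two conclusions persist for $b_2>3$. He also gives examples in which they fail because surfaces of positive cube are present. Such surfaces are common, any smooth del Pezzo surface in $X$ being one.
\vspace{2mm}

\noindent{\bf Motivating Question.} What replaces Wilson's theorem when $b_2(X)$ is arbitrary and nothing is assumed about the surfaces on $X$? By how much can its conclusions fail?
\vspace{2mm}

To measure the failure, let $X$ be any smooth complex projective threefold, of Picard number $\rho\ge2$, and let $H$ be a real ample class. A real divisor class $D$ is \emph{primitive} if $H^2\cdot D=0$. By the Hodge index theorem, $-H\cdot D^2$ is positive definite on the primitive classes, and we set
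$$\lambda(H)=\max\left\{\frac{(H^3)^{1/2}\,D^3}{(-H\cdot D^2)^{3/2}}\ :\ D\ne0\text{ primitive}\right\}.$$
The inequality $\lambda(H)\le2$ says precisely that $F$ is \emph{hyperbolic} with respect to $H$, that is, the polynomial $F(tH+D)$ has only real roots for every real class $D$. For a smooth ternary cubic, this is equivalent to Wilson's first two conclusions.

By a \emph{surface} on $X$ we mean a prime divisor. Let $\Sigma$ be the set of non-movable surfaces $E$ with $E^3>0$, and put
$$\mu_E(H)=H^3\left(\frac{E^3}{(H^2\cdot E)^3}\right)^{1/2},\qquad \mu(H)=\sup_{E\in\Sigma}\mu_E(H),$$
with $\mu(H)=0$ if $\Sigma$ is empty. Both $\lambda$ and $\mu$ are unchanged when $H$ is rescaled. Our main result is the following.

\begin{thm}\label{main}
For every real ample class $H$ on a smooth complex projective threefold,
$$\lambda(H)\le\frac{2+\mu(H)}{\sqrt{1+\mu(H)}}.$$
The bound is optimal: there is a \CY threefold on which equality holds for every \Kahler class, and on which $\mu(H)$ takes every positive real value.
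\end{thm}

The proof also decides exactly when $F$ is hyperbolic.

\begin{cor}\label{crit}
The cubic form is hyperbolic with respect to the ample classes if and only if no surface in $\Sigma$ lies in the connected component of $\{F>0\}$ containing the ample cone. If this holds, $F$ is smooth and $\rho\ge3$, then the real hypersurface $F=0$ has two components, and the ample cone lies in the positive cone on the bounded one.
\end{cor}

On a \CY threefold which is general in moduli, every non-movable surface is rigid in the sense of \cite{WilBd}. The situation of Wilson's theorem, and of his question for $b_2>3$, is therefore the case $\mu=0$. Our interest is in the case $\mu>0$. Since the surfaces in $\Sigma$ on a \CY threefold have $E^3\le9$, Theorem \ref{main} yields a numerical restriction on the cubic form of every polarised \CY threefold. Given an ample line bundle $H$, a \emph{plane} will mean a surface $E\cong\P^2$ with $H|_E\cong\O(1)$.

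\begin{thm}\label{pol}
Let $H$ be an ample line bundle of degree $d=H^3$ on a \CY threefold $X$. If $X$ contains no plane, then every primitive class $D$ satisfies
$$(D^3)^2\le\frac{(d+2)^2}{d(d+1)}\,(-H\cdot D^2)^3.$$
If $X$ contains a plane, then every primitive class $D$ satisfies
$$(D^3)^2\le\frac{(3d+2)^2}{d(3d+1)}\,(-H\cdot D^2)^3,$$
with equality for some $D\ne0$.
\end{thm}

The first constant is also attained, for infinitely many $d$ (Example \ref{quadric}). Neither constant depends on $b_2(X)$. The gap between them shows that the existence of a plane can be read off from $F$ and the class of $H$.

We turn to the second Chern class. The \emph{positive index cone} consists of the real classes $A$ with $A^3>0$ for which the quadratic form $D\mapsto A\cdot D^2$ has index $(1,\rho-1)$. Let $P^\circ$ be its component containing the ample cone. In Wilson's situation, $P^\circ$ is the positive cone on the bounded component, and he deduces his statement on $c_2$ from the bigness of the classes in $P^\circ$ (\cite{Wil3}, Proposition 1.6). We prove a stronger result without any hypothesis.

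\begin{thm}\label{root}
On a smooth complex projective threefold, every class in the interior of the cone of movable curves is equal to $A^2$ for a unique $A\in P^\circ$. Every $D\in P^\circ$ is big, and satisfies $\vol(D)\ge D^3$.
\end{thm}

\begin{cor}\label{chern}
Let $H$ be an ample line bundle on a \CY threefold $X$. Set $\kappa=6$ if $X$ contains a plane, and $\kappa=2$ otherwise. Then $c_2+\kappa H^2$ is a limit of squares of classes in $P^\circ$, and in particular it is non-negative on $P^\circ$. The same holds with $\kappa=0$ if $X$ is general in moduli and has no rigid non-movable surface $E$ with
\begin{equation}\label{four}
(E^3,\,c_2\cdot E)\in\{(9,-6),\ (8,-4),\ (7,-2),\ (1,-2)\}.
\end{equation}
\end{cor}

If $X$ contains a plane $E$, then $c_2+\kappa H^2$ is not a limit of squares for any $\kappa<6$, since it has degree $\kappa-6$ on $E$ and $D^2\cdot E\ge0$ for all $D$. We have not been able to decide whether $c_2$ itself remains non-negative on $P^\circ$ when surfaces as in (\ref{four}) are present.

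\begin{rem}
Being a limit of squares is stronger than being non-negative on $P^\circ$. The forms $F=5(x^3+y^3+z^3)$ and $c_2=2x+2y-10z$ on $\Z^3$ satisfy Wall's congruences, with $p_1=-2c_2$. The class $(1,0,0)$ has the invariants of a quintic del Pezzo surface, and $c_2$ is positive on the component $\{F>0,\ y<0,\ z<0\}$ of the positive index cone. However no integral class satisfies (\ref{four}), and every square is a linear form with non-negative coefficients. So the corresponding 6-manifolds carry no \CY structure, whatever their third betti number.
\end{rem}

Finally we return to $b_2=3$. A smooth real plane cubic has a Hesse form $x^3+y^3+z^3=3kxyz$ with $k\ne1$ real. It has two components exactly when $k>1$, and irreducible Hessian exactly when $k\ne0,-2$. A component of the positive index cone is called \emph{hybrid} if it is bounded partly by the cubic and partly by the Hessian. When the Hessian is irreducible, Section 1 of \cite{Wil3} leaves six possibilities:
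\begin{itemize}
\item[(a)] $k>1$, and $P^\circ$ is a cone on the bounded component of the cubic;
\item[(b)] $k>1$, and $P^\circ$ is hybrid;
\item[(c)] $0<k<1$, and $P^\circ$ is hybrid;
\item[(d)] $-2<k<0$, and $P^\circ$ is hybrid;
\item[(e)] $k<-2$, and $P^\circ$ is hybrid;
\item[(f)] $k<-2$, and $P^\circ$ is a cone on the bounded component of the Hessian.
\end{itemize}
Wilson's hypothesis on surfaces forces (a), and he gives an example with $-2<k<1$ where the hypothesis fails. Without the hypothesis, no case can be excluded.

\begin{thm}\label{six}
Each of the cases {\rm(a)--(f)} occurs for a \CY threefold with $b_2=3$.
\end{thm}

We mention some related work. The inequality $\lambda(H)\le2$ is formally the case of line bundles in the inequality conjectured by Bayer, Macr\`\i\ and Toda \cite{BMT}. Divisors contracted to a point, which give equality in our examples, were used to disprove that conjecture in \cite{Sch, MS}. Lehmann and Xiao (\cite{LX}, Theorem 3.12) write a class in the interior of the cone of movable curves as the \emph{positive} product $\langle M^2\rangle$ of a big movable class; in Theorem \ref{root} the product is the ordinary cup-product. For \CY threefolds, a different numerical criterion for bigness is given by Li in Lemma 3.3 of \cite{Li2}. The preprints \cite{Li1, Li2} address the boundedness questions of \cite{WilBd, Wil3}, which we do not consider here.

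\section{A lower bound for the volume}

The proof of Theorem \ref{main} has three steps.

\smallskip
(1) A class $D$ is big if $H\cdot D$ is non-negative on all surfaces and $F$ is positive on the ray $D+tH$, $t\ge0$. We prove this in the present section. The method, which combines vanishing on a hyperplane section with Riemann--Roch, is adapted from Proposition 4.1 and Lemma 4.3 of \cite{WilBd}.

(2) Suppose that $\lambda(H)>2$, and let $v$ be a primitive class at which the maximum is attained. Step (1) and the Hodge index theorem give a surface $E$ whose primitive part has a large component along $v$.

(3) We write the difference between the normalised cube of $E$ and the desired lower bound as a sum of two terms. One is non-negative by the Hodge index theorem on $E$. The other is non-negative because a suitable reflection of $v$ cannot have larger cube than $v$.
\smallskip

\begin{notation}
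In Sections 1 and 2, $X$ is any smooth complex projective threefold and $V=N^1(X)_\R$. A product of two classes is regarded as a linear form on $V$. We let $\calM\subset V^*$ be the closed cone of linear forms which are non-negative on every surface; by \cite{BDPP} this is the cone of movable curves. Its interior $\calM^\circ$ consists of the forms which are positive on all non-zero pseudo-effective classes, and it contains $H^2$ for every ample $H$.

For $A\in V$, we write $G_A$ for the quadratic form $D\mapsto A\cdot D^2$. By the Hodge index theorem, $G_H$ has index $(1,\rho-1)$ for $H$ ample. For a surface $E$, the same theorem on a resolution of $E$ shows that $G_E$ has exactly one positive eigenvalue, and hence
\begin{equation}\label{hodge}
(E\cdot A^2)(E\cdot D^2)\le(E\cdot A\cdot D)^2\qquad\text{whenever }E\cdot A^2>0.
\end{equation}
The function $\vol$ is continuous on $V$ and positive exactly on the big cone, where $\vol^{1/3}$ is concave (\cite{Laz}, Sections 2.2 and 11.4).
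\end{notation}

\begin{lem}\label{vol}
If $H$ is ample, $D$ is big and $H\cdot D\in\calM$, then $\vol(D)\ge D^3$.
\end{lem}

\begin{proof}
Both sides are continuous in $D$. Replacing $D$ by $D+\epsilon H$, we may therefore assume that $H\cdot D\in\calM^\circ$. The hypotheses are now open conditions on the pair $(H,D)$. Approximating by rational classes and rescaling, we may assume that $D$ is integral and that $H$ is very ample.

Choose an effective divisor $\Gamma$ linearly equivalent to a positive multiple of $D$, and then a general $S\in|H|$. Each component $E$ of $\Gamma$ meets $S$ in an irreducible curve, on which $D$ has degree $H\cdot D\cdot E>0$. So $D|_S$ is nef, and it is big since $H\cdot D^2>0$. By Kawamata--Viehweg vanishing, $H^1(S,\O_S(-nD-jH))=0$ for $n>0$ and $j\ge0$. The maps
$$H^1(X,\O_X(-nD-(j+1)H))\longrightarrow H^1(X,\O_X(-nD-jH))$$
are thus surjective. These groups vanish for $j\gg0$, and so $H^1(X,\O_X(-nD))=0$. By Serre duality $h^2(K_X+nD)=0$, whence
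$$h^0(K_X+nD)\ge\chi(K_X+nD)=\tfrac16n^3D^3+O(n^2).$$
Since $h^0(K_X+nD)=h^0(nD)+O(n^2)$, the result follows.
\end{proof}

\begin{lem}\label{ray}
If $H$ is ample, $H\cdot D\in\calM$ and $(D+tH)^3>0$ for all $t\ge0$, then $D$ is big.
\end{lem}

\begin{proof}
Otherwise there is a largest $t_0\ge0$ for which $D+t_0H$ is not big. Lemma \ref{vol} applies to $D+tH$ for $t>t_0$. Letting $t\to t_0$ gives $\vol(D+t_0H)\ge(D+t_0H)^3>0$, a contradiction.
\end{proof}

\begin{cor}\label{sigma}
Let $H$ be ample and let $E$ be a surface with $E^3>0$. Then $E\in\Sigma$ if and only if $H\cdot E^2<0$.
\end{cor}

\begin{proof}
A movable class $M$ has $H\cdot M^2\ge0$. Conversely, if $H\cdot E^2\ge0$, then $H\cdot E\in\calM$, and $E$ is big by Lemma \ref{ray}. For large $n$ the fixed part of $|nE|$ is then $rE$ with $r<n$, and so $E$ is movable.
\end{proof}

\section{The cubic form on primitive classes}

We normalise the ample class so that $H^3=1$. Let $V_0$ be the space of primitive classes, with the Euclidean inner product $\langle u,w\rangle=-H\cdot u\cdot w$ and norm $|\cdot|$. Dots and powers always denote intersection products. For $u\in V_0$ we have
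\begin{equation}\label{expand}
(tH+u)^3=t^3-3t|u|^2+u^3,\qquad H\cdot(tH+u)^2=t^2-|u|^2.
\end{equation}
The number $\lambda=\lambda(H)$ is the maximum of $u^3$ on the unit sphere of $V_0$, and (\ref{expand}) confirms that $F$ is hyperbolic with respect to $H$ exactly when $\lambda\le2$.

For a surface $E$, write $E=(H^2\cdot E)(H+u_E)$ with $u_E\in V_0$. Taking $A=H$ in (\ref{hodge}), we see that $u=u_E$ satisfies
\begin{equation}\label{M}
M_u(y):=|y|^2+\langle u,y\rangle^2-u\cdot y^2\ge0\qquad\text{for all }y\in V_0.
\end{equation}

Fix a unit vector $v\in V_0$ with $v^3=\lambda$. The first and second order conditions for a maximum are
\begin{equation}\label{max}
v^2\cdot w=0\quad\text{and}\quad v\cdot w^2\le\tfrac12\lambda|w|^2\qquad\text{for all }w\in V_0\text{ with }\langle v,w\rangle=0.
\end{equation}
In the next two results we suppose that $\lambda>2$, and we write $\lambda=\phi+\phi^{-1}$ with $\phi>1$.

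\begin{lem}\label{exist}
There is a surface $E$ with $\langle u_E,v\rangle\ge\phi$.
\end{lem}

\begin{proof}
Let $E$ be any surface and set $c=\langle u_E,v\rangle$. By (\ref{M}) and (\ref{max}),
$$0\le M_{u_E}(v)=c^2-\lambda c+1=(c-\phi)(c-\phi^{-1}).$$
If the Lemma is false, then $c\le\phi^{-1}$ for every $E$. Put $D=\phi^{-1}H+v$. Since $H\cdot D\cdot(H+u_E)=\phi^{-1}-c$, we have $H\cdot D\in\calM$. Moreover
$$(tH+v)^3=t^3-3t+\lambda\ge\lambda-2>0\qquad\text{for all }t\ge0,$$
so $D$ is big by Lemma \ref{ray}. The form $H\cdot D$ is therefore non-negative on $D$. But $H\cdot D^2=\phi^{-2}-1<0$.
\end{proof}

The next statement is purely algebraic, and is the heart of the argument.

\begin{prop}\label{key}
If $u\in V_0$ satisfies {\rm(\ref{M})} and $\langle u,v\rangle\ge\phi$, then
$$(H+u)^3\ge(\phi^2-1)^2.$$
\end{prop}

\begin{proof}
Write $u=cv+w$ with $\langle v,w\rangle=0$, and set
$$\eta=c-\phi\ge0,\qquad\delta=\eta\,(c-\phi^{-1}),\qquad\sigma=|w|^2,\qquad\beta=v\cdot w^2,\qquad\gamma=w^3.$$
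Expanding in powers of $\eta$ gives $1-3c^2+\lambda c^3=(\phi^2-1)^2+3\phi^2\delta+\lambda\eta^3$. Since $v^2\cdot w=0$, it follows from (\ref{expand}) that
\begin{equation}\label{cube}
(H+u)^3-(\phi^2-1)^2=3\phi^2\delta+\lambda\eta^3-3\sigma+3c\beta+\gamma.
\end{equation}
For real $t$ we also have
\begin{equation}\label{Mt}
M_u(tv+w)=\delta t^2+2(c\sigma-\beta)t+\sigma+\sigma^2-c\beta-\gamma.
\end{equation}

Suppose first that $\eta=0$. Then (\ref{Mt}) is a non-negative affine function of $t$, so $\beta=\phi\sigma$. As $\phi>\lambda/2$, (\ref{max}) forces $w=0$, and the right-hand side of (\ref{cube}) vanishes.

Now suppose that $\eta>0$. The vectors
$$z=u-\phi v=\eta v+w\qquad\text{and}\qquad z'=\sigma v-\eta w$$
are orthogonal, and $v=(z'+\eta z)/|z|^2$. Reflecting $v$ in the hyperplane orthogonal to $z$ gives the unit vector $v^*=(z'-\eta z)/|z|^2$. By the choice of $v$,
$$0\le v^3-(v^*)^3=\frac{2\eta^3}{|z|^6}\,R,\qquad\text{where}\quad R=z^3+\frac{3\,z\cdot(z')^2}{\eta^2}.$$
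Here $z^3=\lambda\eta^3+3\eta\beta+\gamma$ and $z\cdot(z')^2=\lambda\eta\sigma^2-2\eta\sigma\beta+\eta^3\beta+\eta^2\gamma$. Thus
\begin{equation}\label{R}
R=\lambda\eta^3+6\eta\beta+4\gamma+\frac{3\sigma(\lambda\sigma-2\beta)}{\eta}\ge0.
\end{equation}

We claim that, for $t=-(\phi+\sigma/\eta)$,
\begin{equation}\label{identity}
(H+u)^3-(\phi^2-1)^2=R+3M_u(tv+w).
\end{equation}
Both terms on the right are non-negative, so this will complete the proof. By (\ref{Mt}) and (\ref{R}), the right-hand side is affine in $\beta$ and $\gamma$. The coefficient of $\gamma$ is $4-3=1$, and that of $\beta$ is
$$6\eta-\frac{6\sigma}{\eta}+6\Big(\phi+\frac{\sigma}{\eta}\Big)-3c=3c.$$
The remaining terms form a quadratic polynomial in $\sigma$, with constant term $\lambda\eta^3+3\phi^2\delta$. Its coefficients of $\sigma$ and of $\sigma^2$ are respectively
$$6\phi(c-\phi^{-1})-6c\phi+3=-3\qquad\text{and}\qquad\frac3\eta\big(\lambda+(c-\phi^{-1})-2c+\eta\big)=0.$$
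This agrees with (\ref{cube}), and proves (\ref{identity}).
\end{proof}

The next Lemma gives the reverse inequality for a special kind of surface.

\begin{lem}\label{sharp}
Suppose that $E$ is a surface with $E|_E\equiv-aH|_E$ for some $a>0$. Then $E\in\Sigma$, and
$$\lambda(H)\ge\frac{2+\mu_E(H)}{\sqrt{1+\mu_E(H)}}.$$
\end{lem}

\begin{proof}
Put $e=H^2\cdot E$. Then $H\cdot E^2=-ae$ and $E^3=a^2e$, so that $E\in\Sigma$ and $m:=\mu_E(H)=a/e$. By (\ref{expand}), $|u_E|^2=1+m$ and
$$u_E^3=m^2-1+3(1+m)=(1+m)(2+m).$$
Now use $\lambda\ge u_E^3/|u_E|^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The proposed bound is $\psi+\psi^{-1}$, where $\psi=\sqrt{1+\mu(H)}$. It is at least 2, so we may assume that $\lambda>2$. Let $E$ be given by Lemma \ref{exist}. Then $|u_E|\ge\phi>1$, so $H\cdot E^2<0$, and $E^3>0$ by Proposition \ref{key}. Hence $E\in\Sigma$, and
$$\mu(H)^2\ge\mu_E(H)^2=(H+u_E)^3\ge(\phi^2-1)^2.$$
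Thus $1<\phi\le\psi$, and $\lambda=\phi+\phi^{-1}\le\psi+\psi^{-1}$.

For optimality, let $X$ be a smooth \CY Weierstrass fibration over $\P^2$. The space $V$ is spanned by the section $E$ and the pullback $h$ of a line, with $E|_E=-3h|_E$, and the nef cone is spanned by $h$ and $E+3h$. Any surface other than $E$ has non-negative degree on the fibres and on the lines in $E$, and is therefore nef. So $\Sigma=\{E\}$, and Lemma \ref{sharp} gives equality in the Theorem for every ample class. For the class $E+th$ with $t>3$, we find $\mu=t^3/(t-3)^3-1$, which takes every positive value.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crit}]
Let $\Omega$ be the component of $\{F>0\}$ containing the ample cone. If $\lambda\le2$, then by (\ref{expand}) we have $F\le0$ on the boundary of the cone $\{tH+u:\ t>|u|\}$. So $\Omega$ lies in this cone, where $G_H>0$, and by Corollary \ref{sigma} it contains no member of $\Sigma$.

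If $\lambda>2$, let $E\in\Sigma$ be as in the previous proof. Put $c=\langle u_E,v\rangle>1$ and $D=H+v$. By (\ref{expand}), $F$ is positive on the segment from $H$ to $D$. Moreover
$$(H+u_E)\cdot D^2=(\lambda-2)c>0,\qquad(H+u_E)\cdot H\cdot D=1-c<0.$$
Hence $-D$ lies in the same component of $\{G_E>0\}$ as $H$. So does $-E$, since $E^3>0$ and $H\cdot E^2<0$. As $G_E$ has only one positive eigenvalue, it follows that $E^2\cdot D>0$. The four numbers $D^3$, $D^2\cdot E$, $D\cdot E^2$ and $E^3$ are thus positive. So $F$ is positive on the segment from $D$ to $E$, and $E\in\Omega$.

Finally, if $\lambda=2$, then (\ref{max}) gives $(H+v)^2=0$ in $V^*$, so that $F$ is singular. A smooth hyperbolic $F$ therefore has $\lambda<2$. For each unit vector $u$, the polynomial $t^3-3t+u^3$ then has three distinct real roots. In projective space, the outer roots sweep out a sphere surrounding $H$, and the middle root sweeps out a disjoint copy of $\P^{\rho-2}(\R)$. The cone on the inside of the sphere is $\Omega$.
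\end{proof}

\section{Polarised Calabi--Yau threefolds}

Now let $X$ be a \CY threefold, so that $V=H^2(X,\R)$. We use the following facts from Section 2 of \cite{WilBd}; see also Section 9 of \cite{Xu}. After finitely many flops, each of which strictly increases its cube, a non-movable surface becomes the exceptional divisor of a primitive contraction. If it is contracted to a curve, its cube is at most 8. If it is contracted to a point, its cube is at most 9, with equality only for $\P^2$. Consequently
\begin{equation}\label{nine}
E^3\le9\ \text{ for all }E\in\Sigma,\ \text{ with equality only if }E\cong\P^2.
\end{equation}

\begin{lem}\label{plane}
Let $H$ be an ample line bundle, and suppose that $E\in\Sigma$ has $H^2\cdot E=1$. Then either $E^3=1$ or $E$ is a plane.
\end{lem}

\begin{proof}
Suppose that $E^3\ge2$. The integer $H\cdot E^2$ is negative by Corollary \ref{sigma}, and its square is at least 2 by (\ref{hodge}). It is odd, because
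$$\tfrac12(H^2\cdot E+H\cdot E^2)=\chi(H+E)-\chi(H)-\chi(E)$$
is an integer. So $H\cdot E^2\le-3$.

Let $S$ be a resolution of $E$, and let $L$ be the pullback of $H$, which is nef with $L^2=1$. By adjunction, $K_S\cdot L$ is $H\cdot E^2$ minus the degree of the conductor divisor on the normalisation of $E$. Hence $K_S\cdot L\le-3$, with equality only if $E$ is normal. In particular $p_g(S)=0$ and $\chi(\O_S)\le1$. Kawamata--Viehweg vanishing gives
$$0\le h^0(S,K_S+2L)=\chi(\O_S)+K_S\cdot L+2.$$
Thus $\chi(\O_S)=1$, $K_S\cdot L=-3$ and $E$ is normal. Since $h^0(K_S-L)=0$, Riemann--Roch now yields $h^0(E,H|_E)=h^0(S,L)\ge3$. By the theorem of Kobayashi and Ochiai \cite{KO}, an irreducible surface with an ample line bundle of degree one having three independent sections is $(\P^2,\O(1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pol}]
We claim that $E^3\le(H^2\cdot E)^3$ for every $E\in\Sigma$ which is not a plane. If $H^2\cdot E=1$, this is Lemma \ref{plane}. If $H^2\cdot E\ge2$ and $E^3\le8$, it is clear. By (\ref{nine}), the only other case is $E\cong\P^2$, where $E^3=9$ and $H^2\cdot E\ge4$.

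Thus $\mu_E(H)\le d$ for these surfaces, whereas a plane has $\mu_E(H)=3d$. If there is no plane, Theorem \ref{main} gives
$$\lambda(H)^2\le\frac{(d+2)^2}{d+1}.$$
If there is a plane, Theorem \ref{main} and Lemma \ref{sharp} together give
$$\lambda(H)^2=\frac{(3d+2)^2}{3d+1}.$$
These are the assertions of the Theorem.
\end{proof}

\begin{ex}\label{quadric}
Let $X$ be a smooth \CY Weierstrass fibration over $\P^1\times\P^1$, with section $E$, and let $h$ be the pullback of $\O(1,1)$. There is no $\P^2$ in $X$, since it would have to lie in a fibre. For each integer $n\ge1$, the class $H=n(E+2h)+h$ is ample, with $E|_E=-2H|_E$, $H^2\cdot E=2$ and $E^3=8$. So $\mu_E(H)=d$, and by Lemma \ref{sharp} the first constant in Theorem \ref{pol} is attained. The second case of the Theorem occurs for $H=E+4h$ on the Weierstrass fibration over $\P^2$.
\end{ex}

\section{The positive index cone and the second Chern class}

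Let $X$ again be any smooth projective threefold, with an ample class $H$. The convexity of $P^\circ$ is due to Wilson (\cite{WilBd}; see Section 1 of \cite{Wil3}). We include a proof, together with an inequality that we shall need.

\begin{lem}\label{convex}
The cone $P^\circ$ is convex, and for all $A,D\in P^\circ$ we have
\begin{equation}\label{KT}
A^2\cdot D\ge(A^3)^{2/3}(D^3)^{1/3}.
\end{equation}
\end{lem}

\begin{proof}
At $B\in P^\circ$, the second derivative of $F^{1/3}$ in the direction $w$ is a positive multiple of $B^3(B\cdot w^2)-(B^2\cdot w)^2$, which is non-positive by the index condition. So $F^{1/3}$ is concave on any segment contained in $P^\circ$. Comparing it with its tangent line gives (\ref{KT}) for any two points of such a segment.

Fix $A\in P^\circ$. The set of $D\in P^\circ$ for which the segment $AD$ lies in $P^\circ$ is open and non-empty, and it remains to show that it is closed in $P^\circ$. Let $D\in P^\circ$ be a limit of such points, and let $B$ lie on the segment $AD$. Passing to the limit, we see that $B^3\ge\min(A^3,D^3)>0$, that $A\cdot B^2$ and $D\cdot B^2$ are positive, and that $G_B$ has only one positive eigenvalue. Suppose that $B\cdot w=0$ in $V^*$, with $w\ne0$. Then $w$ is orthogonal to the positive vector $B$ for both $G_A$ and $G_D$. Hence $G_A(w)<0$ and $G_D(w)<0$, contradicting $G_B(w)=0$. So $G_B$ is non-degenerate, and the segment lies in $P^\circ$.
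\end{proof}

\begin{proof}[Proof of Theorem \ref{root}]
Let $Q$ be the connected component of the open set $\{A\in V:\ A^2\in\calM^\circ\}$ which contains the ample cone.

\smallskip
(1) \emph{Every $A\in Q$ is big, with $\vol(A)\ge A^3>0$.} For any surface $E$, both $E\cdot A^2$ and $E\cdot H^2$ are positive. By (\ref{hodge}), $E\cdot H\cdot A$ does not vanish on $Q$, so it is positive there. Thus $H\cdot A\in\calM$, and Lemma \ref{vol} applies to the big classes in $Q$. Suppose that $A\in Q$ is a limit of such classes. Then $A$ is pseudo-effective and non-zero, and $A^2\in\calM^\circ$, so $A^3>0$. By continuity $\vol(A)\ge A^3>0$. The big classes therefore form a non-empty open and closed subset of $Q$, which proves the claim.

\smallskip
(2) \emph{We have $Q\subset P^\circ$.} By (1) and connectedness, it is enough to show that $G_A$ is non-degenerate for $A\in Q$. Suppose that $A\cdot w=0$ in $V^*$. By (\ref{hodge}), $E\cdot w^2\le0$ for all surfaces $E$, that is $-w^2\in\calM$. This form vanishes at the big class $A$, so $w^2=0$. Then $H\cdot w^2=H\cdot A\cdot w=0$ and $H\cdot A^2>0$. Since $G_H$ has index $(1,\rho-1)$, we get $w=0$.

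\smallskip
(3) \emph{The map $A\mapsto A^2$ sends $Q$ onto $\calM^\circ$.} By (2) it is a local diffeomorphism, so its image is open. We show that the image is closed in $\calM^\circ$. Let $A_n\in Q$ with $A_n^2\to\omega\in\calM^\circ$. For some $\epsilon>0$ and all large $n$, we have $A_n^2-\epsilon H^2\in\calM$, and so $A_n^3\ge\epsilon H^2\cdot A_n$. As $G_{A_n}$ has index $(1,\rho-1)$,
$$(H\cdot A_n^2)^2\ge A_n^3\,(H^2\cdot A_n)\ge\epsilon\,(H^2\cdot A_n)^2.$$
The left-hand side is bounded. So the pseudo-effective classes $A_n$ have bounded degree, and a subsequence converges to some $A$ with $A^2=\omega$. Since $\omega\in\calM^\circ$ and $A$ is in the closure of $Q$, we have $A\in Q$.

\smallskip
This proves the existence of square roots in $P^\circ$. Uniqueness follows as in Section 5 of \cite{Wil3}. If $A_1^2=A_2^2$ with $A_i\in P^\circ$, then $A_1-A_2$ is in the kernel of $G_{A_1+A_2}$, and this kernel is zero by Lemma \ref{convex}.

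Now let $D\in P^\circ$. By (3) and (\ref{KT}), every form in $\calM^\circ$ is positive on $D$. So $P^\circ$ lies in the pseudo-effective cone and, being open, in the big cone. By concavity and homogeneity, there is a linear form $\omega$ with $\omega\ge\vol^{1/3}$ on the big cone and with equality at $D$. In particular $\omega\in\calM$, and for $\epsilon>0$ we may write $\omega+\epsilon H^2=A^2$ with $A\in Q$. By (1),
$$A^3\ge\omega(A)\ge\vol(A)^{1/3}\ge(A^3)^{1/3}>0,$$
so that $A^3\ge1$. Therefore (\ref{KT}) gives
$$\vol(D)^{1/3}+\epsilon H^2\cdot D=A^2\cdot D\ge(D^3)^{1/3},$$
and we let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{chern}]
A small deformation of $X$ preserves $F$, $c_2$ and the ampleness of $H$, and hence also $P^\circ$. By Theorem \ref{pol}, it preserves the existence or non-existence of a plane. So we may assume that $X$ is general in moduli. Every surface $E$ is then movable or rigid non-movable. In the first case $c_2\cdot E\ge0$, by Remark 1.2 of \cite{WilBd}. In the second case, the proof of Proposition 2.2(i) of \cite{WilBd} shows that either $c_2\cdot E\ge0$ or (\ref{four}) holds.

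A surface satisfying (\ref{four}) has $-c_2\cdot E\le6H^2\cdot E$. If it is not a plane, then by (\ref{nine}) and Lemma \ref{plane} the degree $H^2\cdot E$ is at least $4,2,2,1$ in the four respective cases, so that $-c_2\cdot E\le2H^2\cdot E$. Thus $c_2+\kappa H^2\in\calM$ for each stated value of $\kappa$, and we conclude by Theorem \ref{root} and (\ref{KT}).
\end{proof}

\begin{rem}
If the hypersurface $F=0$ has no real singular point, then the map $A\mapsto A^2$ is proper. In that case, the linear forms in Corollary \ref{chern} are themselves squares of classes in the closure of $P^\circ$.
\end{rem}

\section{The six positions of the \Kahler cone for Picard number three}

In this section we prove Theorem \ref{six}. We first give a way of recognising the real type of a cubic, and a way of checking that $b_2=3$.

\begin{lem}\label{type}
Let $F=ax^3+by^3-3(\alpha x+\beta y)z^2+\gamma z^3$ be real, with $a,b>0$. If $\alpha\beta<0$, then $F$ is smooth with $-2<k<0$. If $\alpha,\beta>0$, put $p=2\sqrt{\alpha^3/a}$ and $q=2\sqrt{\beta^3/b}$. Then $F$ is smooth in each of the following cases, and
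\begin{itemize}
\item[(i)] if $|\gamma|>p+q$, then $0<k<1$;
\item[(ii)] if $|p-q|<|\gamma|<p+q$, then $k>1$;
\item[(iii)] if $|\gamma|<|p-q|$, then $k<-2$.
\end{itemize}
The point $(1:0:0)$ lies on the Hessian. In case {\rm(iii)}, it lies on the bounded component of the Hessian if and only if $p<q$.
\end{lem}

\begin{proof}
Rescaling $x$ and $y$, we may assume that $a=b=1$. We normalise the Aronhold invariants (\cite{Dolg}, Chapter 3) so that on $x^3+y^3+z^3-3kxyz$ they are
$$S=\tfrac1{16}k(k^3+8),\qquad T=\tfrac18(8+20k^3-k^6).$$
The discriminant is then $T^2-64S^3=(1-k^3)^3$. A linear substitution multiplies $S$ and $T$ by the fourth and sixth powers of its determinant, so the signs of all three are real invariants.

For our cubic, $S=\alpha\beta$ and $T=\gamma^2-4\alpha^3-4\beta^3$. To see this, rescale $z$, multiply $x$ by a cube root of unity, and interchange $x$ and $y$. These substitutions show that $S$ is a multiple of $\alpha\beta$, and that $T$ is a combination of $\gamma^2$ and $\alpha^3+\beta^3$. The constants are determined by the Fermat cubic, and by the fact that $F$ is singular when $\gamma=2\alpha^{3/2}+2\beta^{3/2}$.

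If $S<0$, the discriminant is positive and $-2<k<0$. If $\alpha,\beta>0$, then $S>0$, $T=\gamma^2-p^2-q^2$, and the discriminant is
$$\big(\gamma^2-(p+q)^2\big)\big(\gamma^2-(p-q)^2\big).$$
Comparing signs with those for the Hesse form gives (i), (ii) and (iii).

The Hessian curve has equation
$$\alpha yx^2+(\beta y^2-\gamma yz+\beta^2z^2)x+\alpha^2yz^2=0.$$
In case (iii) it is smooth with two components. A point of such a cubic lies on the bounded component if and only if all real lines through it meet the curve only in real points. For $(1:0:0)$, this says that the discriminant with respect to $x$, namely
$$\big(\beta y^2-(\gamma+p)yz+\beta^2z^2\big)\big(\beta y^2-(\gamma-p)yz+\beta^2z^2\big),$$
is never negative. If $p<q$, then $|\gamma\pm p|<q$ and both factors are positive definite. If $p>q$, then $|\gamma\pm p|>q$, and the product has four distinct real roots.
\end{proof}

\begin{lem}\label{betti}
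Let $(\C^*)^3$ act diagonally on $\C^8$, and freely on an open subset with smooth quotient $W$. Let $X\subset W$ be a \CY threefold which is the complete intersection of two divisors that are nef and big on $X$. Suppose that each of the eight coordinate divisors $D_j$ restricts on $X$ either to a nef and big class or to a smooth connected surface. Then $b_2(X)\le3$.
\end{lem}

\begin{proof}
In both cases $H^1(X,\O_X(-D_j))=0$, and so $H^2(X,\O_X(D_j))=0$. The Euler sequence
$$0\to\O_X^{\oplus3}\to\bigoplus\O_X(D_j)\to T_W|_X\to0$$
then gives $h^2(T_W|_X)\le3$. Since $H^1(X,N_{X/W})=0$ by Kawamata--Viehweg vanishing, we get $b_2(X)=h^2(T_X)\le3$.
\end{proof}

In each example below we exhibit three classes on which the cubic form is smooth. They are therefore linearly independent, and an upper bound on $b_2$ is all that is needed.

\begin{ex}[case (a)]
Let $X$ be the intersection of three general divisors of type $(1,1,1)$ in $\P^2\times\P^2\times\P^2$. By the Lefschetz theorem, it is a \CY threefold with $b_2=3$. Its cubic form is $9\sum_{i\ne j}x_i^2x_j+36x_1x_2x_3$. For $H=(1,1,1)$ and $D=(2,-1,-1)$, we have $H^3=90$, $H^2\cdot D=0$, $H\cdot D^2=-36$ and $D^3=18$. By symmetry, there is a complex coordinate $\zeta$ on the primitive plane in which (\ref{expand}) reads $t^3-3t|\zeta|^2+\lambda\,{\rm Re}\,\zeta^3$, with $D$ on the real axis. So $\lambda^2=90\cdot18^2/36^3=5/8$. The cubic is smooth as $\lambda\ne0,2$, and it is hyperbolic with respect to $H$. We are therefore in case (a).
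\end{ex}

\begin{ex}[cases (b), (c) and (e)]
Let $Y$ be the blow-up of $\P^4$ at a point $o$, with hyperplane class $h$ and exceptional divisor $e$. Let $(r,s)$ be $(1,1)$, $(2,2)$ or $(2,3)$, and put $n=r+s-5$. Choose general sections $f_1,f_2,g_1,g_2$ of the globally generated classes
$$rh-e,\qquad sh-e,\qquad(5-s)h-2e,\qquad(5-r)h-2e$$
respectively. Let $W$ be the toric $\P^1$-bundle over $Y$ whose fibre coordinates $u,v$ have classes $\xi-(nh+e)$ and $\xi$. Define $X\subset W$ by
$$f_1u+g_1v=f_2u+g_2v=0.$$
These are general sections of globally generated line bundles, so $X$ is smooth, and $K_X$ is trivial by adjunction.

The threefold $X$ maps onto the quintic $f_1g_2=f_2g_1$ in $\P^4$, which is simply connected by the Lefschetz theorem. The fibres are points, apart from finitely many copies of $\P^1$ and the fibre $E$ over $o$, which is a smooth cubic surface. Hence $X$ is connected and simply connected.

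The two defining divisors are nef and big on $X$, as are $h$ and $h-e$. The other coordinate divisors cut out $E$, the surface $\{v=0\}\cong\{f_1=f_2=0\}\subset Y$, and the surface $\{u=0\}\cong\{g_1=g_2=0\}\subset Y$. These are smooth and connected by Bertini's theorem, so Lemma \ref{betti} applies.

As $u$ does not vanish on $\{v=0\}$, the class $\xi$ restricts there to $nh+e$. Using $h^4=1$, $e^4=-1$ and $h\cdot e=0$ on $Y$, we obtain
$$(xh+yE+z\xi)^3=5x^3+3y^3+rsz(3x^2+3nxz+n^2z^2)-z(3y^2+3yz+z^2).$$
Replacing $x$ by $x-rsz/5$ and $y$ by $y+z/3$ puts this in the form of Lemma \ref{type}, with $a=5$, $b=3$, $\beta=4/3$ and $q=16/9=400/225$. The other constants are as follows.
$$
\begin{array}{c|c|c|c|c}
(r,s)&\alpha&p&\gamma&\gamma-p\\ \hline
(1,1)&16/5&128/25&272/25-20/9&796/225\\
(2,2)&36/5&432/25&468/25-20/9&-176/225\\
(2,3)&36/5&432/25&432/25-20/9&-500/225
\end{array}
$$
The three rows fall under (i), (ii) and (iii) respectively, always with $p>q$. The point $(1,0,0)$ is the nef and big class $h$. It is thus a boundary point of $P^\circ$ which lies on the Hessian and not on the cubic, and this excludes (a). In the third row it lies on the unbounded component of the Hessian, and this excludes (f). So the rows give cases (c), (b) and (e).
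\end{ex}

\begin{ex}[case (d)]
Let $\bar X$ be a general complete intersection of degrees 4 and 8 in $\P(1,1,2,2,3,3)$, with coordinates $x_1,x_2,y_1,y_2,z_1,z_2$. Both linear systems have as base locus the line $L=\{x=y=0\}$. To first order along $L$, the equations are $\sum x_il_i(z)$ and $\sum y_iq_i(z)$, with general linear forms $l_i$ and quadratic forms $q_i$. So $\bar X$ is quasi-smooth, with trivial canonical class. It misses the line $\{x=z=0\}$, and hence is singular only along $L$, with transverse type $\frac13(1,2)$. From the first order terms, the orbifold normal bundle of $L$ is $N_1\oplus N_2$, where
$$N_1=\ker\big(\O(1)^{\oplus2}\to\O(4)\big)=\O(-2),\qquad N_2=\ker\big(\O(2)^{\oplus2}\to\O(8)\big)=\O(-4).$$

The crepant resolution $X$ has two exceptional surfaces $E_1,E_2$, which are $\P^1$-bundles over $L$ meeting in a section $C$. If $s,t$ are orbifold coordinates along $N_1,N_2$, then $s^2/t$ and $t^2/s$ are coordinates transverse to $C$. As $\O(3)$ has degree one on $L$, the self-intersections of $C$ on the two surfaces are $\deg(N_1^2N_2^{-1})=0$ and $\deg(N_2^2N_1^{-1})=-2$. Let $h$ be the pullback of $\O(3)$, and number the surfaces so that $C^2=0$ on $E_1$. Then
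$$h^3=24,\qquad h^2\cdot E_i=0,\qquad h\cdot E_i^2=-2,\qquad h\cdot E_1\cdot E_2=1,$$
$$E_i^3=8,\qquad E_1^2\cdot E_2=-2,\qquad E_1\cdot E_2^2=0.$$

The punctured affine cone on $\bar X$ is 2-connected \cite{Hamm}, and it remains so when we remove the cone on $L$, which has complex codimension two. The quotient of what remains by the free action of $\C^*$ is $X\setminus(E_1\cup E_2)$. This open set is therefore simply connected with $b_2=1$. Hence $X$ is simply connected and $b_2(X)\le3$.

In the basis $2h+E_1+2E_2$, $E_1$, $h-E_1-5E_2$, the cubic form is
$$216x^3+8y^3-3(-378x+18y)z^2+\gamma z^3$$
for some $\gamma$. By Lemma \ref{type} we have $-2<k<0$, which is case (d).
\end{ex}

\begin{ex}[case (f)]
Let $E_1,E_2,E_3$ be a basis of $\Z^3$ and put $H=E_1+E_2+E_3$. Let $(\C^*)^3$ act on $\C^8$, with coordinates $x_1,x_2$ of degree $H$, and coordinates $e_i,z_i$ of degrees $E_i$, $H+E_i$ for $i=1,2,3$. The ring of polynomials whose degrees are multiples of $H$ is generated by $x_1,x_2$ and the eight monomials
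$$m_I=\prod_{i\in I}z_i\prod_{i\notin I}e_i\qquad(I\subset\{1,2,3\}),$$
where $m_I$ has degree $(1+|I|)H$. Let $X$ be defined, in the Proj of this ring, by general equations of degrees $3H$ and $4H$.

On the line where all the $m_I$ vanish, the equations are general binary forms, so $X$ misses this line. The complement of the line is the quotient of the open set on which $(e_i,z_i)\ne(0,0)$ for all $i$. At any point of it, the values of $|I|$ for which $m_I\ne0$ are consecutive integers. So the non-trivial stabilisers and the base points of $|3H|$ and $|4H|$ are confined to the seven points where the only non-zero generator is a single $m_I$ with $I\ne\emptyset$. At each of these, one of our equations is non-zero. Thus $X$ is a smooth projective threefold in the free quotient, $H$ is ample on it, and $K_X$ is trivial by adjunction.

By Bertini's theorem, the surfaces $E_i=\{e_i=0\}$ on $X$ are smooth and meet transversally. On $E_1$, the generators which survive are $x_1,x_2,m_1,m_{12},m_{13},m_{123}$, with the relation $m_1m_{123}=m_{12}m_{13}$. The two equations eliminate $m_{13}$ and $m_{123}$, leaving a sextic in $\P(1,1,2,3)$. So each $E_i$ is a del Pezzo surface of degree one, with $E_i|_{E_i}=-H|_{E_i}$. Similarly, each $E_i\cap E_j$ is a copy of $\P^1$ on which $H$ has degree one. It follows that
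$$E_i^3=1,\qquad E_i^2\cdot E_j=-1\quad(i\ne j),\qquad E_1\cdot E_2\cdot E_3=3.$$

By van Kampen's theorem, $E_1\cup E_2\cup E_3$ is connected and simply connected. It supports an ample divisor, so the same is true of $X$. The classes $H+E_i$ are big, and they are nef since they are trivial on $E_i$. So Lemma \ref{betti} applies.

In the basis $H+E_1$, $E_1$, $E_2-E_3$, the cubic form is
$$4x^3+y^3-3(12x+8y)z^2.$$
Here $\gamma=0$ and $p=2\sqrt{432}<q=2\sqrt{512}$. By Lemma \ref{type} we have $k<-2$, and the nef class $H+E_1$ lies on the bounded component of the Hessian. The closure of a hybrid component meets the Hessian only in its unbounded component (\cite{Wil3}, Section 1), so we are in case (f).
\end{ex}

This completes the proof of Theorem \ref{six}.

\end{document}
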